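\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}
\newcommand{\jzs}{\jz-sem\-i\-lat\-tice}
\newcommand{\ccb}{conditionally co-Brou\-wer\-ian}

\begin{document}

\title[Two-dimensional congruence amalgamation]%
{A short proof of two-dimensional congruence amalgamation for lattices}
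\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a \ccb\ lattice, and let $\DD$ be a truncated square of partial lattices whose bottom is a lattice. F.~Wehrung proved that every homomorphism $\Conc\DD\to S$ can be lifted through a relatively complemented lattice, with control over the position of the image of~$\DD$. His proof depends on a long Boolean-valued analysis of free lattices over partial lattices.

We give a short, self-contained proof of the full statement. It rests on one observation: a restricted product of \emph{arbitrary} lattices, indexed by the elements of $S$, carries a natural $S$-valued measure. One such product solves the amalgamation problem, and a countable sequence of further products turns the measure into an isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The functor $\Conc$ assigns to a partial lattice its \jzs\ of compact congruences (see Section~\ref{S:Meas}). This paper concerns the problem of lifting homomorphisms along that functor.

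A \emph{truncated square} $\DD$ is a pair of homomorphisms of partial lattices $f_i\colon K\to P_i$, for $i\in\set{1,2}$, and $K$ is its \emph{bottom}. A \emph{homomorphism} $\varphi$ from $\Conc\DD$ to a \jzs\ $S$ is a pair of \jzh s $\mu_i\colon\Conc P_i\to S$ with $\mu_1\circ\Conc f_1=\mu_2\circ\Conc f_2$. Its \emph{range} is the subsemilattice of $S$ generated by the ranges of $\mu_1$ and~$\mu_2$.

\begin{definition}\label{D:Lift}
A \emph{lift} of $\varphi$ consists of a lattice $L$, homomorphisms $g_i\colon P_i\to L$, and an isomorphism $\eps\colon\Conc L\to S$, for which both diagrams below commute:
\[
\xymatrix@C=.8pc@R=1.6pc{
& L & & & & \Conc L\ar[d]^{\eps} & \\
P_1\ar[ur]^{g_1} & & P_2\ar[ul]_{g_2} & &
\Conc P_1\ar[ur]^{\Conc g_1}\ar[r]_-{\mu_1} & S &
\Conc P_2\ar[ul]_{\Conc g_2}\ar[l]^-{\mu_2}\\
& K\ar[ul]^{f_1}\ar[ur]_{f_2} & & & & &
}
\]
Put $X=g_1[P_1]\cup g_2[P_2]$. The lift is \emph{good}, if
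\begin{enumerate}
\item[(i)] $L$ is relatively complemented;
\item[(ii)] $X$ generates $L$ as an ideal (resp., as a filter);
\item[(iii)] $X$ generates $L$ as a convex sublattice, in case the range of $\varphi$ is cofinal in~$S$.
\end{enumerate}
When we say that $\varphi$ \emph{has a good lift}, we mean that either version of~(ii) can be achieved. For a single \jzh\ $\Conc P\to S$, the definitions are the same, with one map $g\colon P\to L$ and $X=g[P]$.
\end{definition}

Lifts of truncated squares of lattices were first constructed for finite distributive $S$, by J.~T\r{u}ma \cite{Tuma} and by G.~Gr\"atzer, H.~Lakser, and F.~Wehrung \cite{GLW}. Wehrung then reached all \emph{\ccb} lattices, that is, the \jzs s whose principal ideals are complete lattices in which joins distribute over arbitrary meets. The following are Theorems~4 and~5 of \cite{W02}.

\begin{theorem}[Wehrung]\label{T:One}
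If $S$ is \ccb\ and $P$ is a partial lattice, then each \jzh\ $\Conc P\to S$ has a good lift.
\end{theorem}

\begin{theorem}[Wehrung]\label{T:Two}
If $S$ is \ccb\ and $\DD$ is a truncated square of partial lattices whose bottom is a lattice, then each homomorphism $\Conc\DD\to S$ has a good lift.
\end{theorem}

The proof in \cite{W02}, which is the only one we know of, has two parts. The first extends $\varphi$ to the free lattice over the pushout of $\DD$, by means of a duality for algebraic lattices and an injectivity property of~$S$. The second applies Theorem~C of \cite{W03}, a one-dimensional lifting theorem for distributive lattices with zero. That theorem carries most of the difficulty: it comes at the end of some twenty sections on lattice-valued partial lattices, their free extensions, and their saturation.

We shall prove Theorems~\ref{T:One} and~\ref{T:Two} without any of these tools. Apart from basic facts on congruences, we quote only the MacNeille completion. The idea is to read $\varphi$ as a family of congruences $\leq_t$, one for each $t\in S$. We solve an ordinary embedding problem modulo each $\leq_t$, with no compatibility required between the solutions~$M_t$. We then reassemble these inside $\prod_{t\in S}M_t$, where we put
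\[
d(x,y)=\bigwedge\setm{s\in S}{x_t\leq y_t\text{ for all }t\geq s}.
\]
Taking for $M_t$ an amalgam gives the commutative square. Taking for $M_t$ a lattice with enough diamonds, and repeating $\omega$ times, gives the isomorphism.

Several ingredients are borrowed. The closest construction is in \cite[Section~3]{GLW}, where, for finite $S$, a product of simple amalgams of quotients is formed and then glued to a lattice already known to represent~$S$. Such products go back to the rectangular extensions of G.~Gr\"atzer and E.\,T. Schmidt \cite{GrSc}, and \cite{GLW} also obtains relative complements by an $\omega$-step iteration. Measures come from \cite{W02,W03}, as does the plan of adjoining complements, projectivities, and intervals until the measure induces an isomorphism. The formula for $d$ is akin to the extension formula in the proof of \cite[Lemma~6.2]{W02}. The two lemmas of Section~\ref{S:Emb} are classical. What we add is the measured product of Lemma~\ref{L:Prod} and its iteration in Lemma~\ref{L:Res}. Together they replace both the gluing of \cite{GLW} and the free extensions of~\cite{W03}.

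\section{Partial lattices and measures}\label{S:Meas}

We keep the conventions of \cite{W02}. A \emph{partial prelattice} is a nonempty quasi-ordered set $P$ with partial operations $\bigvee$ and $\bigwedge$, defined on some of its nonempty finite subsets, whose values are least upper bounds and greatest lower bounds, respectively. It is a \emph{partial lattice} when $\leq$ is antisymmetric. A \emph{homomorphism} is an order-preserving map $f$ with $f(\bigvee X)=\bigvee f[X]$ whenever $\bigvee X$ is defined, and dually.

A \emph{congruence} of $P$ is a quasi-ordering that contains $\leq$ and under which $P$, with unchanged operations, remains a partial prelattice. Intersections and directed unions of congruences are congruences. We write $\Theta^+(x,y)$ for the least congruence containing $\seq{x,y}$. The finite joins of these form $\Conc P$, and the \jzh\ $\Conc f$ sends $\Theta^+(x,y)$ to $\Theta^+(f(x),f(y))$. For a lattice, these congruences correspond to the usual ones, with $\Theta^+(x,y)$ corresponding to the principal congruence $\Theta(x\wedge y,x)$.

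\begin{definition}
Let $S$ be a \jzs. A \emph{measure} on a partial lattice $P$ is a map $d\colon P\times P\to S$ such that, for each $t\in S$, the relation
\[
x\leq_t y\quad\Longleftrightarrow\quad d(x,y)\leq t
\]
is a congruence of $P$. We then say that $P$ is \emph{measured}. A homomorphism $f$ between measured partial lattices is \emph{isometric}, if $d(f(x),f(y))=d(x,y)$ for all $x$, $y$. (It need not be one-to-one.)
\end{definition}

For a lattice, the definition of a measure amounts to the conditions
\begin{equation}\label{Eq:Meas}
\begin{aligned}
d(x,y)&=0\text{ if }x\leq y, & d(x\vee y,z)&\leq d(x,z)\vee d(y,z),\\
d(x,z)&\leq d(x,y)\vee d(y,z), & d(z,x\wedge y)&\leq d(z,x)\vee d(z,y).
\end{aligned}
\end{equation}
The next lemma is \cite[Lemma~3.4]{W02}; we include its proof.

\begin{lemma}\label{L:Meas}
If $\mu\colon\Conc P\to S$ is a \jzh, then the rule $d(x,y)=\mu\Theta^+(x,y)$ defines a measure on $P$. Conversely, every measure $d$ on $P$ arises in this way from a \jzh\ $\ol{d}\colon\Conc P\to S$.
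\end{lemma}

\begin{proof}
Given $\mu$, the relation $\leq_t$ is the directed union of all $\alpha\in\Conc P$ with $\mu(\alpha)\leq t$, so it is a congruence. Given $d$, a compact congruence $\alpha=\bigvee_{i<n}\Theta^+(x_i,y_i)$ is contained in $\leq_t$ if{f} $t\geq\bigvee_{i<n}d(x_i,y_i)$. Hence there is a least such $t$, which we call $\ol{d}(\alpha)$. As $\leq_t$ contains $\alpha\vee\beta$ if{f} it contains both $\alpha$ and $\beta$, the map $\ol{d}$ preserves joins. Clearly it preserves zero.
\end{proof}

\section{Two embedding lemmas}\label{S:Emb}

The semilattice $S$ plays no role in this section. The first lemma is B.~J\'onsson's amalgamation argument \cite{Jons}; see \cite[Section~3]{W03} for partial lattices.

\begin{lemma}\label{L:Amalg}
Let $f_i\colon K\to P_i$, for $i\in\set{1,2}$, be homomorphisms from a lattice to partial prelattices. Suppose that $f_1(k)\leq f_1(k')$ if{f} $f_2(k)\leq f_2(k')$, for all $k$, $k'\in K$. Then there are a lattice $M$ and homomorphisms $h_i\colon P_i\to M$ such that $h_1\circ f_1=h_2\circ f_2$, and $h_i(x)\leq h_i(y)$ if{f} $x\leq y$, for all $x$, $y\in P_i$.
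\end{lemma}

\begin{proof}
Let $R$ be the disjoint union of $P_1$ and $P_2$. We keep the quasi-ordering of each $P_i$, and for $x\in P_i$ and $y\in P_j$ with $i\neq j$ we put
\[
x\leq y\quad\text{if{f}}\quad x\leq f_i(k)\text{ and }f_j(k)\leq y\text{ for some }k\in K.
\]
The only nontrivial case of transitivity is $x\leq y\leq z$ with $x$, $z\in P_i$ and $y\in P_j$. There we have $x\leq f_i(k)$, $f_j(k)\leq y\leq f_j(k')$, and $f_i(k')\leq z$ for some $k$, $k'\in K$. By assumption $f_i(k)\leq f_i(k')$, so $x\leq z$. Thus $R$ is quasi-ordered, and $f_1(k)\leq f_2(k)\leq f_1(k)$ for all $k\in K$.

Let $a=\bigvee X$ in $P_i$, and let $y\in P_j$, with $j\neq i$, be an upper bound of $X$. For $x\in X$, pick $k_x\in K$ witnessing $x\leq y$, and put $k=\bigvee_{x\in X}k_x$. Then $a\leq f_i(k)$ and $f_j(k)=\bigvee_{x\in X}f_j(k_x)\leq y$, whence $a\leq y$. So $a$ is a least upper bound of $X$ in $R$. The dual argument applies to meets.

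Now let $M$ be the MacNeille completion of $R$, that is, the lattice of all intersections of sets $\dnw x=\setm{y\in R}{y\leq x}$. The map $x\mapsto\dnw x$ preserves and reflects $\leq$, and it preserves all existing least upper bounds and greatest lower bounds \cite{MacN}. Take for $h_i$ its restriction to~$P_i$.
\end{proof}

The second lemma uses the familiar device of inserting doubly irreducible elements into intervals.

\begin{lemma}\label{L:Diam}
Every lattice $M$ is a sublattice of a lattice $M^\sharp$ with the following property: for all $o<a<b$ in $M$, there are $u$, $v\in M^\sharp$ such that any two of $a$, $u$, $v$ have meet $o$ and join $b$.
\end{lemma}

\begin{proof}
For each pair $o<b$ in $M$, adjoin two new elements, and for either of them, say $x$, put $x^-=o$ and $x^+=b$. For $x\in M$, put $x^-=x^+=x$. On the resulting set $M^\sharp$, let $x\leq y$ mean that $x=y$ or $x^+\leq y^-$. This is a partial ordering that extends the one of~$M$.

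Let $x$ and $y$ be incomparable. An upper bound $w$ of $\set{x,y}$ differs from both, so $x^+\vee y^+\leq w^-$. Hence $x^+\vee y^+$ is the join of $x$ and $y$ in $M^\sharp$, and dually $x^-\wedge y^-$ is their meet. So $M^\sharp$ is a lattice and $M$ is a sublattice. For $o<a<b$, let $u$ and $v$ be the elements adjoined for $o<b$. Then $a$, $u$, $v$ are pairwise incomparable, and the formulas just obtained give the conclusion.
\end{proof}

\section{Products indexed by a \ccb\ lattice}\label{S:Prod}

\emph{From now on, $S$ is \ccb\ and all measures take their values in~$S$.} Thus $S$ is a distributive lattice with zero, every nonempty subset $U$ of $S$ has a meet, and
\[
s\vee\bigwedge U=\bigwedge\setm{s\vee u}{u\in U}\qquad\text{for all }s\in S.
\]
Indeed, put $c=s\vee u_0$ for some $u_0\in U$. Neither side changes when each $u$ is replaced by $u\wedge c$, so the computation takes place in the principal ideal $\dnw c$.

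If $U$ and $V$ are nonempty upper subsets of $S$, then $U\cap V$ is the set of all $u\vee v$ with $u\in U$ and $v\in V$. Two applications of the law above give
\begin{equation}\label{Eq:MID}
\bigwedge(U\cap V)=\bigwedge U\vee\bigwedge V.
\end{equation}

\begin{definition}
Let $(M_t)_{t\in S}$ be a family of lattices, let $e\in\prod_{t\in S}M_t$. The \emph{restricted product} of the $M_t$ at $e$ is the set $M$ of all $x\in\prod_{t\in S}M_t$ for which there exists $s\in S$ with $x_t=e_t$ for all $t\geq s$. For $x$, $y\in M$, we put
\[
U(x,y)=\setm{s\in S}{x_t\leq y_t\text{ for all }t\geq s},\qquad d(x,y)=\bigwedge U(x,y).
\]
\end{definition}

Since $S$ is upward directed, $M$ is a convex sublattice of the product and each $U(x,y)$ is a nonempty upper subset of $S$. In particular, $d$ is well defined.

\begin{lemma}\label{L:Prod}\hfill
\begin{enumerate}
\item[(i)] The map $d$ is a measure on $M$.
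\item[(ii)] If $x$, $y\in M$ and $\setm{t\in S}{x_t\leq y_t}=\setm{t\in S}{t\geq s}$, then $d(x,y)=s$.
\item[(iii)] Let $P$ be a measured partial lattice, and let $h_t\colon P\to M_t$, for $t\in S$, be homomorphisms such that $h_t(x)\leq h_t(y)$ if{f} $x\leq_t y$. Put $h(x)=(h_t(x))_{t\in S}$. If $e\in h[P]$, then $h$ is an isometric homomorphism from $P$ to~$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $U(x,y)=S$ whenever $x\leq y$, and
\begin{align*}
U(x,z)&\supseteq U(x,y)\cap U(y,z),\\
U(x\vee y,z)&=U(x,z)\cap U(y,z),\\
U(z,x\wedge y)&=U(z,x)\cap U(z,y).
\end{align*}
Taking meets and using \eqref{Eq:MID}, we obtain \eqref{Eq:Meas}.

(ii) Here $s$ is the least element of $U(x,y)$.

(iii) Let $e=h(p)$. Then $h_t(x)=e_t$ for all $t\geq d(x,p)\vee d(p,x)$, so $h$ maps $P$ into $M$. It is isometric by~(ii).
\end{proof}

\section{Resolved measured lattices}\label{S:Res}

\begin{definition}
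A chain $o\leq a\leq b$ of a measured lattice is \emph{resolved}, if the following statements hold:
\begin{enumerate}
\item[(R1)] $a$ has a complement in $[o,b]$.
\item[(R2)] If $d(a,o)=d(b,o)$, then there are $u$, $v\in[o,b]$ with $a\vee u=a\vee v=b$ and $u\wedge v=o$.
\item[(R3)] For each $s\leq d(b,o)$, there is $c\in[o,b]$ with $d(c,o)=s$.
\end{enumerate}
A measured lattice is \emph{resolved}, if all its chains $o\leq a\leq b$ are.
\end{definition}

Isometric homomorphisms send resolved chains to resolved chains. Moreover, all witnesses lie in $[o,b]$, so a convex sublattice of a resolved lattice is resolved.

\begin{lemma}\label{L:Iso}
If $L$ is resolved, then $L$ is relatively complemented and $\ol{d}$ is an isomorphism from $\Conc L$ onto an ideal of~$S$.
\end{lemma}

\begin{proof}
The first assertion is (R1). Let $\alpha$, $\beta\in\Conc L$. Write them as finite joins of congruences $\Theta(p,q)$ with $p\leq q$, and pick $o\in L$ below all the elements $p$ involved. If $z$ is a complement of $p$ in $[o,q]$, then $\Theta(p,q)=\Theta(o,z)$. Also $\Theta(o,z)\vee\Theta(o,z')=\Theta(o,z\vee z')$ for $z$, $z'\geq o$. Hence there is a chain $o\leq a\leq b$ with
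\[
\alpha=\Theta(o,a)\qquad\text{and}\qquad\alpha\vee\beta=\Theta(o,b).
\]
Suppose that $\ol{d}(\beta)\leq\ol{d}(\alpha)$. Then $d(a,o)=d(b,o)$, so (R2) provides $u$ and $v$. Modulo $\alpha$ we have $u=o\vee u\equiv a\vee u=b$, and likewise $v\equiv b$, whence $o=u\wedge v\equiv b$. Thus $\beta\subseteq\alpha$, and $\ol{d}$ is an embedding.

We have also seen that every compact congruence has the form $\Theta(o,b)$ with $o\leq b$. By (R3), the range of $\ol{d}$ is therefore a lower subset of $S$, hence an ideal.
\end{proof}

\begin{lemma}\label{L:Res}
Every measured lattice $L$ has an isometric homomorphism to a resolved lattice.
\end{lemma}

\begin{proof}
For $t\in S$, let $L/t$ be the quotient of $L$ by $\leq_t$, and let $x_t$ be the class of $x\in L$. Put $h(x)=(x_t)_{t\in S}$, and let $L'$ be the restricted product of the lattices $(L/t)^\sharp$ at some element of $h[L]$. By Lemma~\ref{L:Prod}, $L'$ is a measured lattice and $h\colon L\to L'$ is isometric.

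We claim that $h$ sends every chain $o\leq a\leq b$ of $L$ to a resolved chain. As $L'$ is convex in the full product, the witnesses may be chosen coordinate by coordinate, in the intervals $[o_t,b_t]$ of the lattices $(L/t)^\sharp$.

(R1) The element $a_t$ has a complement in $[o_t,b_t]$. This is trivial if $a_t$ is an endpoint, and follows from Lemma~\ref{L:Diam} otherwise.

(R2) Suppose that $d(a,o)=d(b,o)$. Then $a_t=o_t$ if{f} $b_t=o_t$. So for each $t$, either $a_t=b_t$, and we take $u_t=v_t=o_t$, or $o_t<a_t<b_t$, and we take $u_t$ and $v_t$ from Lemma~\ref{L:Diam}.

(R3) Let $s\leq d(b,o)$. Put $c_t=o_t$ for $t\geq s$, and $c_t=b_t$ otherwise. In the second case $t\ngeq d(b,o)$, so $b_t\nleq o_t$. Hence $c_t\leq o_t$ if{f} $t\geq s$, and $d(c,h(o))=s$ by Lemma~\ref{L:Prod}(ii).

This proves the claim. Let $N$ be the direct limit of the sequence
\[
L\longrightarrow L'\longrightarrow L''\longrightarrow\cdots.
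\]
The transition maps are isometric, so the measures induce a map $N\times N\to S$. It satisfies \eqref{Eq:Meas}, and it makes the limiting maps isometric. Every chain $o\leq a\leq b$ of $N$ is the image of a chain at some finite stage, which is resolved at the next stage. Therefore $N$ is resolved.
\end{proof}

\section{Lifting truncated squares}\label{S:Lift}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Two}}]
We use the notation of Definition~\ref{D:Lift}. By Lemma~\ref{L:Meas}, $\mu_i$ defines a measure $d_i$ on $P_i$. The equation $\mu_1\circ\Conc f_1=\mu_2\circ\Conc f_2$ yields
\[
d_1(f_1(k),f_1(k'))=d_2(f_2(k),f_2(k'))\qquad\text{for all }k,\,k'\in K.
\]
So for each $t\in S$, Lemma~\ref{L:Amalg} applies to the partial prelattices $\seq{P_1,\leq_t}$ and $\seq{P_2,\leq_t}$. It gives a lattice $M_t$ and homomorphisms $h_{i,t}\colon P_i\to M_t$ such that $h_{1,t}\circ f_1=h_{2,t}\circ f_2$, and $h_{i,t}(x)\leq h_{i,t}(y)$ if{f} $x\leq_t y$. We adjoin to $M_t$ a new least element $0_t$ and a new largest element~$1_t$.

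Put $h_i(x)=(h_{i,t}(x))_{t\in S}$, so that $h_1\circ f_1=h_2\circ f_2$. Pick $e$ in the range of this composite, and let $M$ be the restricted product of the $M_t$ at $e$. By Lemma~\ref{L:Prod}, both maps $h_i\colon P_i\to M$ are isometric. For $s\in S$, let $y^s$ (resp., $z^s$) be the element of $M$ whose coordinate at $t$ is $e_t$ if $t\geq s$, and $0_t$ (resp., $1_t$) otherwise. By Lemma~\ref{L:Prod}(ii),
\begin{equation}\label{Eq:yz}
y^s\leq e\leq z^s\qquad\text{and}\qquad d(e,y^s)=d(z^s,e)=s.
\end{equation}

By Lemma~\ref{L:Res}, there is an isometric homomorphism $\eta$ from $M$ to a resolved lattice $N$. Put $g_i=\eta\circ h_i$ and $X=g_1[P_1]\cup g_2[P_2]$. Then $g_1\circ f_1=g_2\circ f_2$. We define $L$ as follows:
\begin{itemize}
\item if the range of $\varphi$ is cofinal in $S$, then $L$ is the convex sublattice of $N$ generated by $X$;
\item otherwise, $L$ is the ideal (resp., the filter) of $N$ generated by $X$.
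\end{itemize}
Ideals and filters are convex sublattices, so conditions (ii) and (iii) of Definition~\ref{D:Lift} hold, and $L$ is resolved. By Lemma~\ref{L:Iso}, $L$ is relatively complemented and $\eps=\ol{d}$ is an isomorphism from $\Conc L$ onto an ideal $I$ of $S$. For $x$, $y\in P_i$,
\[
\eps\Theta^+(g_i(x),g_i(y))=d(g_i(x),g_i(y))=d_i(x,y)=\mu_i\Theta^+(x,y),
\]
whence $\eps\circ\Conc g_i=\mu_i$.

It remains to see that $I=S$. In the first case, this holds because $I$ contains the range of $\varphi$. In the second case, $L$ contains $\eta(e)$ and all the $\eta(y^s)$ (resp., all the $\eta(z^s)$), so $I$ contains every $s\in S$ by \eqref{Eq:yz}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:One}}]
Pick $p\in P$. We may assume that $\bigvee\set{p}$ and $\bigwedge\set{p}$ are defined, as this affects neither the congruences of $P$ nor its homomorphisms to lattices. Apply Theorem~\ref{T:Two} with $P_1=P$ and $K=P_2=\set{p}$.
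\end{proof}

\begin{remark}
One can take $|L|\leq|P_1|+|P_2|+|S|+\aleph_0$ in Theorem~\ref{T:Two}. Indeed, before defining $L$, replace $N$ by the closure of $X$, the $\eta(y^s)$, and the $\eta(z^s)$ under joins, meets, and a fixed choice of witnesses for (R1)--(R3).
\end{remark}

\section{An open problem}

The hypothesis on $S$ has served only to define the measure of a restricted product and to prove \eqref{Eq:MID}. Conditional completeness cannot be dropped from Theorem~\ref{T:One} or Theorem~\ref{T:Two}; see \cite[Section~9]{W02}. It can be dropped from Theorem~\ref{T:One} when $P$ is a lattice: by \cite[Theorem~C]{W03}, any distributive lattice with zero then works. We have neither used nor reproved that result, and the same goes for the variant relative to a cardinal $\kappa$ in \cite[Theorem~6]{W02}. In both settings the meets $\bigwedge U(x,y)$ may fail to exist.

\begin{problem}
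Can the products of Section~\ref{S:Prod} be modified so as to give a short proof of \cite[Theorem~C]{W03} for every distributive lattice with zero?
\end{problem}

\end{document}
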